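\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[citecolor=blue, colorlinks=true, linkcolor=blue, urlcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ex}[defn]{Example}
\newtheorem{remark}[defn]{Remark}

\theoremstyle{plain}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{proposition}[defn]{Proposition}
\newtheorem{corollary}[defn]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calZ}{\mathcal{Z}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\NS}{NS}

\numberwithin{equation}{section}

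\begin{document}

\title[Symplectic quotients of families of K3 surfaces]{Symplectic quotients of lattice polarized families of K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the resolved quotient of a lattice polarized family of K3 surfaces by any finite group of symplectic automorphisms is $(N',G)$-polarized, so that the monodromy of its algebraic cycles is determined by that of its transcendental cycles. This was previously known for involutions. It suffices for monodromy to fix the invariant algebraic classes, except for exactly one type of action, of the quaternion group. We also show that the result does not extend to quotients of $(N,G)$-polarized families or to non-Galois maps, and we give a version for Galois actions.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Lattice polarized K3 surfaces go back to Nikulin \cite{Nik1} and Dolgachev \cite{Dol}. Doran, Harder, Novoseltsev and Thompson \cite{DHNT} carried the notion over to families in which monodromy may move algebraic cycles. They call a family \emph{$N$-polarized} if monodromy fixes the lattice $N$, and \emph{$(N,G)$-polarized} if the monodromy group of $N$ acts faithfully on the discriminant group of $N$, with image in $G$. Under the second condition the monodromy of algebraic cycles can be read off from the monodromy of transcendental cycles. The purpose of this paper is to determine how these conditions behave under quotients by finite groups of symplectic automorphisms.

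For a group of order two the answer is \cite[Theorem 3.3]{DHNT}. If a family is polarized by the N\'eron-Severi lattice $N$ of a fibre, then its resolved quotient by a Nikulin involution is $(N',G)$-polarized, where $N'$ is the generic N\'eron-Severi lattice of the quotient. This theorem underlies the method of that paper for undoing the Kummer construction on K3 fibred Calabi-Yau threefolds. Its proof shows that the lattice of exceptional curves cannot contain the coinvariant lattice of a nontrivial symplectic automorphism, and the authors point out that this argument does not cover other groups. We are not aware of a later treatment of the general case.

The obstacle is a real one. The finite symplectic groups were classified by Nikulin \cite{Nik1}, Mukai \cite{Muk} and Xiao \cite{Xiao}, and Hashimoto \cite{Has} showed that many of them lie in strictly larger groups with the same invariant lattice. For instance, Garbagnati \cite{Gar} proved that an action of the cyclic group of order $5$ extends in this way to the dihedral group of order $10$. The extra elements descend to a symplectic automorphism of the quotient which is trivial on the orthogonal complement of the exceptional curves. One therefore has to decide whether monodromy can imitate such an automorphism.

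Our main result, Theorem \ref{thm:main}, says that it cannot: \emph{for every finite symplectic group $\Sigma$, the resolved quotient of an $N$-polarized family is $(N',G)$-polarized.} Here $N$ need not be the whole N\'eron-Severi lattice, as long as it contains the coinvariant lattice of $\Sigma$. The theorem also gives a necessary and sufficient condition under the weaker hypothesis that monodromy fixes only the invariant part $N^\Sigma$, which may have rank one. In that generality the conclusion fails precisely when $\Sigma$ is the quaternion group acting with four fixed points, and some loop permutes these points by a double transposition.

\medskip

The paper is arranged as follows. Section \ref{sec:quotients} recalls the definitions and labels each exceptional curve of a resolved quotient by a conjugacy class of $\Sigma$, using the form of the McKay correspondence due to Ito and Reid \cite{IR} and Brylinski \cite{Bry}. Monodromy must respect these labels. In Section \ref{sec:lattice} we prove Theorem \ref{thm:lattice}, which shows that, with one exception, the symmetries respecting the labels act faithfully on the discriminant group of the exceptional lattice. The proof does not use the classification of non-abelian symplectic groups.

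In Section \ref{sec:families} we deal with the exception and prove Theorem \ref{thm:main}. We then identify the group $G$ (Corollary \ref{cor:G}) and obtain a result in the opposite direction, from the quotient to the cover (Corollary \ref{cor:converse}).

Section \ref{sec:examples} shows that the two most natural further extensions are false. By Theorem \ref{thm:counter}, the quotient of an $(N,G)$-polarized family by a Nikulin involution need not be $(N',G')$-polarized for any $G'$, and neither need the image of an $N$-polarized family under a non-Galois rational map. Finally, in Section \ref{sec:galois} we replace monodromy by the Galois group of a subfield of $\C$. The theorem survives if the field contains suitable roots of unity, and can fail otherwise.

\section{Symplectic quotients of K3 surfaces}\label{sec:quotients}

This section fixes notation and collects the known results that we need. Root lattices are negative definite, and automorphisms act on cohomology by push-forward.

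\subsection{Lattice polarizations with monodromy}

For a non-degenerate lattice $L$, write $A_L = L^*/L$ and let $\alpha_L\colon \mathrm{O}(L) \to \Aut(A_L)$ be the natural map.

A \emph{family of K3 surfaces} is a smooth projective morphism $\calX \to U$ with K3 fibres, where $U$ is a smooth connected quasiprojective complex variety. Fix $p \in U$ and let $X$ be the fibre over $p$. By a \emph{polarizing lattice} we mean a primitive sublattice $N \subset H^2(X,\Z)$ which is stable under monodromy, whose parallel translates are algebraic on every fibre, and which contains the class of a relatively ample line bundle. The generic N\'eron-Severi lattice is an example. (In \cite{DHNT} the line bundle is also taken to be primitive on fibres; this plays no role here.) Let $\rho_N\colon \pi_1(U,p) \to \mathrm{O}(N)$ be the monodromy representation.

\begin{defn}[{\cite[Definitions 2.1, 2.4 and 2.5]{DHNT}}]
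The family is \emph{$N$-polarized} if $\rho_N$ is trivial. Given a subgroup $G \subset \Aut(A_N)$, it is \emph{$(N,G)$-polarized} if $\alpha_N$ maps the image of $\rho_N$ injectively into $G$, and \emph{minimally} so if this map is also onto $G$.
\end{defn}

If $L$ is a primitive non-degenerate sublattice of an even unimodular lattice, then $A_L \cong A_{L^\perp}$ canonically. Isometries of $L$ and $L^\perp$ glue to an isometry of the unimodular lattice if and only if their actions on these groups agree \cite[\S 1.5--1.6]{Nik2}. Together with the Global Torelli Theorem, this gives:

\begin{lemma}\label{lem:torelli}
Let $Z$ be a projective K3 surface, let $L \subset \NS(Z)$ be primitive and non-degenerate, and let $g \in \mathrm{O}(L)$. Then $g \oplus \Id_{L^\perp}$ extends to $H^2(Z,\Z)$ if and only if $\alpha_L(g) = \Id$. If this extension fixes an ample class, then it is induced by a unique automorphism of $Z$, which is symplectic.
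\end{lemma}

\subsection{Finite groups of symplectic automorphisms}

Let $\Sigma$ be a finite group of symplectic automorphisms of a projective K3 surface $X$. Its \emph{coinvariant lattice} is $S_\Sigma = (H^2(X,\Z)^\Sigma)^\perp$, a negative definite sublattice of $\NS(X)$. We use the following facts. The first two are in \cite[\S 5 and Theorem 4.5]{Nik1}; for the third, see \cite[\S 5]{Mor}.

\begin{proposition}\label{prop:nikulin}
\begin{enumerate}[\textup{(}1\textup{)}]
\item A symplectic automorphism of finite order $n > 1$ has $n \leq 8$. For $n = 2,\ldots,8$ it has $8,6,4,4,2,3,2$ fixed points respectively.
\item A finite abelian symplectic group is one of $C_n$ $(n \leq 8)$, $C_2^m$ $(m \leq 4)$, $C_2 \times C_4$, $C_2 \times C_6$, $C_3^2$ and $C_4^2$. In particular, none contains $C_8$ properly.
\item The coinvariant lattice of a symplectic involution is isometric to $E_8(2)$.
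\end{enumerate}
\end{proposition}

The minimal resolution $Y$ of $X/\Sigma$ is a K3 surface, the \emph{resolved quotient}. Its exceptional curves form a Dynkin diagram $\Delta$ and span a root lattice $K \subset \NS(Y)$, of rank at most $19$. Let $K_0$ be the primitive closure of $K$. Each connected component $\Delta_i$ of $\Delta$ lies over an orbit of points whose stabilizer $\Sigma_i$ is a finite subgroup of $\mathrm{SL}_2(\C)$. For type $A_n$ this group is cyclic of order $n+1$. For type $D_n$ it is binary dihedral of order $4n-8$ and contains an element of order $2n-4$; thus $D_4$ corresponds to the quaternion group $Q_8$. For types $E_6$, $E_7$, $E_8$ it has order $24$, $48$, $120$ and contains an element of order $6$, $8$, $10$ respectively.

Let $X^\circ \subset X$ be the locus where $\Sigma$ acts freely and let $Y^\circ = X^\circ/\Sigma$ be the complement of the exceptional curves. As $X \setminus X^\circ$ is finite, $X^\circ$ is the universal cover of $Y^\circ$. Comparing Euler numbers gives Xiao's formula \cite[Lemma 1]{Xiao}
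\begin{equation}\label{eq:euler}
\frac{24}{|\Sigma|} = 24 - \sum_i \left( |\Delta_i| + 1 - \frac{1}{|\Sigma_i|} \right),
\end{equation}
where $|\Delta_i|$ is the number of curves in $\Delta_i$.

Restriction and pull-back define a map
\[
\theta\colon H^2(Y,\Z) \longrightarrow H^2(Y^\circ,\Z) \longrightarrow H^2(X^\circ,\Z) = H^2(X,\Z)
\]
with kernel $K_0$. It induces an isomorphism of Hodge structures $K_0^\perp \otimes \Q \cong H^2(X,\Q)^\Sigma$, which multiplies the pairing by $|\Sigma|$ (see \cite[\S 2]{Whi}).

\subsection{Labelling the exceptional curves}

A free loop in $Y^\circ$ lifts to a path in $X^\circ$ from some point $x$ to a point $sx$, and so determines the conjugacy class of $s \in \Sigma$. A \emph{meridian} of an exceptional curve $E$ is the positively oriented boundary of a small disc meeting $E$ transversally at a general point.

\begin{defn}
The \emph{label} $\kappa(E)$ is the conjugacy class in $\Sigma$ determined by a meridian of $E$.
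\end{defn}

For the singularity $\C^2/\Sigma_i$, the same construction gives a bijection between the exceptional curves and the nontrivial conjugacy classes of $\Sigma_i$, under which the central curve of a diagram of type $D$ or $E$ corresponds to $-1$. See \cite[Theorem 1.4]{IR}, and \cite[Theorem 4.1]{Bry} for the formulation with meridians. Part (2) of the next lemma is an explicit form of \cite[Lemma 2]{Xiao}.

\begin{lemma}\label{lem:labels}
\begin{enumerate}[\textup{(}1\textup{)}]
\item Every nontrivial conjugacy class of $\Sigma$ is a label.
\item The map $\chi \mapsto \sum_E \chi(\kappa(E))E$ is an isomorphism $\Hom(\Sigma,\Q/\Z) \to K_0/K$.
\item A symplectic automorphism $\tau$ of $Y$ which permutes the exceptional curves lifts to a symplectic automorphism $t$ of $X$ normalizing $\Sigma$, and $\kappa(\tau E) = t\kappa(E)t^{-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every element of $\Sigma$ has a fixed point, so (1) follows from the local bijection.

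For (2), consider the exact sequence
\[
H_2(Y,\Z) \longrightarrow H_2(Y,Y^\circ;\Z) \longrightarrow H_1(Y^\circ,\Z) \longrightarrow 0.
\]
By duality the middle term is $K^*$, and the transverse discs form the basis dual to the curves. Since $K_0$ is primitive in a unimodular lattice, the image of the first map is $K_0^*$. Thus $K^*/K_0^* \cong \Sigma^{\mathrm{ab}}$, with the basis vector dual to $E$ going to the image of $\kappa(E)$. Dualizing gives (2).

For (3), lift $\tau|_{Y^\circ}$ to the universal cover $X^\circ$. The lift $t$ normalizes the deck group. It extends to $X$, because $\tau$ descends to $X/\Sigma$ and $X$ is normal and finite over $X/\Sigma$. It preserves the pull-back of the holomorphic $2$-form. Finally, $\tau$ takes meridians to meridians, and $t$ takes a path from $x$ to $sx$ to a path from $tx$ to $(tst^{-1})tx$.
\end{proof}

Let $\Pi$ be the group of automorphisms of the diagram $\Delta$ which preserve labels. By Lemma \ref{lem:labels}(2), \emph{$\Pi$ preserves $K_0$ and acts trivially on $K_0/K$}. We write $\Pi^*$ for the kernel of its action on $A_{K_0}$.

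\section{Symmetries of the exceptional lattice}\label{sec:lattice}

In this section we compute $\Pi^*$. Xiao \cite{Xiao} found two types of symplectic action of $Q_8$, and one of them will need separate treatment.

\begin{defn}
The action of $\Sigma$ on $X$ is \emph{special} if $\Sigma \cong Q_8$ and there are four points fixed by all of $\Sigma$.
\end{defn}

\begin{theorem}\label{thm:lattice}
If the action is not special, then $\Pi^*$ is trivial. If it is special, then $\Pi$ is the symmetric group on the four fixed points and $\Pi^*$ is its normal Klein four-subgroup.
\end{theorem}

\subsection{Reduction to involutions}

As in the proof of \cite[Theorem 3.3]{DHNT}, the first step is to realize the elements in question by automorphisms.

\begin{lemma}\label{lem:realize}
Each $g \in \Pi^*$ is induced by a symplectic automorphism $\tau$ of $Y$, of the same order, which is trivial on $K_0^\perp$. Any lift $t$ of $\tau$ to $X$ is trivial on $H^2(X,\Z)^\Sigma$ and preserves every conjugacy class of $\Sigma$. If $g$ has prime order, then either it has order $2$ and moves exactly $16$ curves, or it has order $3$ and moves exactly $18$.
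\end{lemma}
\begin{proof}
Let $h \in K_0^\perp$ be the pull-back of an ample class on $X/\Sigma$, and let $D \in K \otimes \Q$ be the class with $D \cdot E = 1$ for all exceptional curves $E$. For large $n$ the class $nh + D$ is ample, and it is fixed by $g \oplus \Id$. Lemma \ref{lem:torelli} gives $\tau$. The statements about $t$ follow by applying $\theta$ and parts (1) and (3) of Lemma \ref{lem:labels}.

If $g$ moves $m$ curves, the trace of $\tau$ on $H^*(Y,\Q)$ is $24-m$. The Lefschetz formula and Proposition \ref{prop:nikulin}(1) give $m = 16, 18, 20, 21$ when the order is $2,3,5,7$ respectively. But $m \leq 19$.
\end{proof}

\begin{lemma}\label{lem:three}
The group $\Pi^*$ is a $2$-group.
\end{lemma}
\begin{proof}
We must exclude an element $g$ of order $3$. Such an element is trivial on the three successive quotients of $K \subset K_0 \subset K_0^* \subset K^*$, the last of which is dual to the first. It is therefore trivial on the part of $A_K$ of order prime to $3$.

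This has two consequences. First, $g$ cannot act nontrivially on a component that it preserves, since that component would be $D_4$ and triality is nontrivial on $A_{D_4} \cong C_2^2$. Second, any component that is not preserved has discriminant a power of $3$. The $18$ moved curves thus form three copies of a diagram with six vertices whose components are $A_2$ or $E_6$. So $\Delta$ is one of
\[
9A_2, \qquad 9A_2 + A_1, \qquad 3E_6, \qquad 3E_6 + A_1.
\]
The right hand side of \eqref{eq:euler} is then $0$, $-\frac{3}{2}$, $\frac{25}{8}$ or $\frac{13}{8}$. The first two values are not positive. The last two exceed $1$, although $\Sigma$ contains a stabilizer of order $24$ in those cases.
\end{proof}

\subsection{Involutions}

The existence of an involution in $\Pi^*$ restricts both the group $\Sigma$ and the diagram $\Delta$. We start with the group.

\begin{lemma}\label{lem:classes}
If $\Pi^*$ contains an involution, then $\Sigma$ has at most eight conjugacy classes, and all of its elements have order less than $8$.
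\end{lemma}
\begin{proof}
Let $\tau$ and $t$ be as in Lemma \ref{lem:realize}, and set $\Sigma' = \Sigma \cup t\Sigma$. This is a symplectic group containing $\Sigma$ with index two. Since $t$ preserves conjugacy classes, each $s \in \Sigma$ commutes with some $u \in t\Sigma$. If $s$ had order $8$, the abelian group $\langle s,u\rangle$ would contradict Proposition \ref{prop:nikulin}(2).

The resolved quotient of $X$ by $\Sigma'$ is also the resolved quotient of $Y$ by $\tau$. Its exceptional curves over $X/\Sigma'$ are the eight curves over the fixed points of $\tau$, together with the transforms of the exceptional curves of $Y$. The map $Y \to Y/\tau$ is \'etale away from a finite set, so a meridian of a curve of the second kind lifts to a closed loop in $Y^\circ$. The label of such a curve is therefore contained in $\Sigma$. By Lemma \ref{lem:labels}(1) for $\Sigma'$, the number $m$ of conjugacy classes of $\Sigma'$ inside $t\Sigma$ is at most $8$.

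Now count commuting pairs $(s,u) \in \Sigma \times t\Sigma$. Each $u$ occurs in $\frac12 |C_{\Sigma'}(u)|$ pairs, for a total of $m|\Sigma|$. Each $s$ occurs in at least one pair, hence in exactly $|C_\Sigma(s)|$ pairs, for a total of $|\Sigma|$ times the number of conjugacy classes of $\Sigma$. So $\Sigma$ has $m$ conjugacy classes.
\end{proof}

\begin{lemma}\label{lem:fourD4}
If $\Pi^*$ contains an involution $g$, then the curves moved by $g$ form four components of $\Delta$ of type $D_4$, and $|K_0/K| = 4$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:realize} and Proposition \ref{prop:nikulin}(3), the lattice $S = \{v \in K_0 : gv = -v\}$ is isometric to $E_8(2)$. If $E$ is a moved curve, then $(E - gE)^2 = -4 - 2E\cdot gE$ is divisible by $4$, so $E$ and $gE$ are not adjacent. An involution of a finite tree fixes a vertex or reverses an edge. Hence $g$ preserves no connected component of the subdiagram of moved curves, and we may write this subdiagram as $\Delta' \sqcup g\Delta'$ with no edges between the two halves.

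Let $R$ be the root lattice of $\Delta'$, which has rank $8$. The map $v \mapsto v - gv$ identifies $R(2)$ with $K \cap S$. Rescaling, we obtain an embedding $R \subset E_8$ with
\[
E_8/R \cong S/(K \cap S) \subset K_0/K.
\]
Now $g$ acts as $-1$ on $S$ and trivially on $K_0/K$. Therefore $2E_8 \subset R$. Taking duals gives $2R^* \subset E_8$, and so $4R^* \subset R$.

The last inclusion shows that every component of $\Delta'$ has type $A_1$, $E_7$, $E_8$ or $D_n$ with $n \geq 3$, where $D_3 = A_3$. The lattice $2D_n^*$ contains a vector of square $-n$, so the inclusion $2R^* \subset E_8$ forces $n$ to be even. Within a $g$-stable component of $\Delta$ the moved curves only form chains. Thus a component of $\Delta'$ of type $D_n$ ($n \geq 4$), $E_7$ or $E_8$ is a whole component of $\Delta$. Unless it is $D_4$, its stabilizer has an element of order at least $8$, contrary to Lemma \ref{lem:classes}. It follows that $\Delta'$ is
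\[
8A_1, \qquad D_4 + 4A_1 \qquad \text{or} \qquad 2D_4,
\]
and that $[E_8:R]$ is $16$, $8$ or $4$ respectively.

This index divides $|K_0/K|$, which is the number of linear characters of $\Sigma$ by Lemma \ref{lem:labels}(2). By Lemma \ref{lem:classes} there are at most eight irreducible characters, so the first case is impossible. In the other two cases $\Sigma$ contains $Q_8$, so it has a non-linear irreducible character and $|K_0/K| \leq 7$. We conclude that $\Delta' = 2D_4$ and $|K_0/K| = 4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lattice}]
Suppose that $\Pi^*$ is nontrivial. By Lemmas \ref{lem:three} and \ref{lem:fourD4}, we have $K = D_4^{\oplus 4} \oplus K_1$ for some root lattice $K_1$, and $|K_0/K| = 4$. Write $\ell(A) = \dim_{\mathbb{F}_2} A/2A$. The group $A_{K_0}$ is obtained from $A_K$ by passing to a subgroup of index $4$ and dividing by a subgroup of order $4$. Each step lowers $\ell$ by at most $2$, and $\ell(A_K) = 8 + \ell(A_{K_1})$. Hence
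\[
4 + \ell(A_{K_1}) \leq \ell(A_{K_0}) = \ell(A_{K_0^\perp}) \leq \rank K_0^\perp = 6 - \rank K_1.
\]
So $K_1$ is $0$, $A_1$ or $A_2$, and \eqref{eq:euler} gives $24/|\Sigma| = \frac92$, $3$ or $\frac{11}{6}$ respectively. Only the second value makes $|\Sigma|$ an integer. Then $|\Sigma| = 8$, so $\Sigma$ is the stabilizer $Q_8$ of each of the four points of type $D_4$, and the action is special.

Conversely, suppose that the action is special. Let $P$ be the set of four fixed points and let $z \in \Sigma$ be the central involution. An element of order $4$ fixes only the points of $P$. The remaining four fixed points of $z$ therefore have stabilizer $\langle z \rangle$ and form a single orbit $Q$. Thus $\Delta = 4D_4 + A_1$. In each $D_4$ the four curves carry the four nontrivial conjugacy classes, with $z$ at the centre. The labels identify these four diagrams with one another, and $\Pi$ is the symmetric group on $P$.

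Write $A_K = A_{D_4}^4 \oplus A_{A_1}$ using these identifications. Every homomorphism $Q_8 \to \Q/\Z$ vanishes on $z$, so Lemma \ref{lem:labels}(2) shows that $K_0/K$ is the diagonal copy of $A_{D_4}$. Its orthogonal complement $K_0^*/K$ consists of the elements $(v_1,v_2,v_3,v_4;u)$ with $\sum v_i = 0$. The permutation $(12)(34)$ changes such an element by
\[
(v_1+v_2,\ v_1+v_2,\ v_3+v_4,\ v_3+v_4;\ 0),
\]
which is diagonal. So $\Pi^*$ is a normal $2$-subgroup of $\Pi$ containing a double transposition. It is therefore the Klein four-group.
\end{proof}

\section{Symplectic quotients in families}\label{sec:families}

We now apply Theorem \ref{thm:lattice} to monodromy. Throughout this section, $\Sigma$ is a finite group acting on a family of K3 surfaces $\calX$ over $U$, faithfully and symplectically on each fibre. In \cite{DHNT} such an action is obtained by extending automorphisms of one fibre; we regard it as part of the data.

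\subsection{Monodromy of the exceptional curves}

The locus where $\Sigma$ does not act freely is finite and \'etale over $U$. Near it, $\calX/\Sigma$ is analytically the product of some $\C^2/\Sigma_i$ with an open subset of $U$. Repeatedly blowing up the singular locus therefore produces a family of K3 surfaces $\calY \to U$, whose fibres are the resolved quotients of the fibres of $\calX$. We keep the notation of Section \ref{sec:quotients} for the fibres $X$ and $Y$ over $p$.

Let $N$ be a polarizing lattice for $\calX$ which contains $S_\Sigma$. It is $\Sigma$-stable, since $sv - v \in S_\Sigma$ for all $s \in \Sigma$ and $v \in N$. Define
\[
N' = \theta^{-1}(N) \subset H^2(Y,\Z).
\]
Then $N'$ is primitive, stable under monodromy and algebraic on every fibre, and $\theta$ gives
\begin{equation}\label{eq:Nprime}
N' \otimes \Q \cong (K \otimes \Q) \oplus (N^\Sigma \otimes \Q).
\end{equation}
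It is a polarizing lattice for $\calY$: one obtains a relatively ample bundle by taking a high power of the norm of the given bundle on $\calX$ and twisting by an exceptional divisor. If $N = \NS(X)$ then $N' = \NS(Y)$.

It will be convenient to call any composite of parallel transports around loops at $p$ and automorphisms of $X$ commuting with $\Sigma$ a \emph{symmetry}. A symmetry acts $\Sigma$-equivariantly on $H^2(X,\Z)$ and on $X \setminus X^\circ$. It also acts on the cohomology of the resolved quotient by any subgroup of $\Sigma$, compatibly with $\theta$, and it permutes the exceptional curves compatibly with its action on $X \setminus X^\circ$.

Symmetries preserve labels. For automorphisms this is the calculation in Lemma \ref{lem:labels}(3). For loops it holds because the covering $X^\circ \to Y^\circ$ extends to a $\Sigma$-covering of the complement of the exceptional divisor in $\calY$, and transporting a meridian is a free homotopy in that complement. Thus a symmetry $\gamma$ defines an element $g_\gamma \in \Pi$.

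\begin{lemma}\label{lem:reduce}
Let $\gamma$ be a symmetry which preserves $N$ and is trivial on $N^\Sigma$. Then $\gamma$ is trivial on $N'$ if and only if $g_\gamma = 1$, and $\gamma$ is trivial on $A_{N'}$ if and only if $g_\gamma \in \Pi^*$.
\end{lemma}
\begin{proof}
By \eqref{eq:Nprime}, the maps $\gamma|_{N'} \oplus \Id_{N'^\perp}$ and $g_\gamma \oplus \Id_{K_0^\perp}$ define the same isometry of $H^2(Y,\Q)$. This proves the first claim. By Lemma \ref{lem:torelli}, each condition in the second claim says that this isometry preserves $H^2(Y,\Z)$.
\end{proof}

For a special action we need to use the action of monodromy on $S_\Sigma$ as well.

\begin{proposition}\label{prop:special}
Suppose that the action is special and that the symmetry $\gamma$ is trivial on $S_\Sigma$. Then $g_\gamma = 1$.
\end{proposition}
\begin{proof}
Let $z$, $P$ and $Q$ be as in the proof of Theorem \ref{thm:lattice}; note that $\gamma$ preserves $P$ and $Q$. Let $\widehat\Sigma \supset \Sigma$ be the group of all lifts to $X$ of the automorphisms of $Y$ attached to $\Pi^*$ by Lemma \ref{lem:realize}. It is trivial on $H^2(X,\Z)^\Sigma$ and transitive on $P$. It normalizes $\Sigma$, so it commutes with $z$.

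Let $V$ be the resolved quotient of $X$ by $\langle z\rangle$, with exceptional curves $F_x$ for $x \in P \cup Q$, and let $\theta_z\colon H^2(V,\Z) \to H^2(X,\Z)$ be the corresponding map. By Lemma \ref{lem:labels}(2), the kernel of $\theta_z$ is the Nikulin lattice $K_{\mathrm{Nik}}$, generated by the $F_x$ and $\frac12\sum F_x$. For $w \in H^2(V,\Z)$ put
\[
B(w) = \{x \in P \cup Q : w \cdot F_x \text{ is odd}\}.
\]
This assignment takes sums to symmetric differences, and $B(w)$ is empty or all of $P \cup Q$ when $w \in K_{\mathrm{Nik}}$.

Fix $x \in P$ and $y \in Q$. The linear form taking the value $1$ on $F_x$ and $F_y$ and $0$ on the other six curves is integral on $K_{\mathrm{Nik}}$. As $K_{\mathrm{Nik}}$ is primitive in a unimodular lattice, there is a class $w$ with $B(w) = \{x,y\}$. Set $w' = \gamma w - w$ and $B = B(w')$. Then $B$ is the symmetric difference of $\{x,y\}$ and $\{\gamma x,\gamma y\}$, so it meets each of $P$ and $Q$ in either zero or two points.

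Since $\gamma$ is an isometry which is trivial on $S_\Sigma$, the class $\theta_z(w') = (\gamma - 1)\theta_z(w)$ is orthogonal to $S_\Sigma$. It therefore lies in $H^2(X,\Z)^\Sigma$ and is fixed by $\widehat\Sigma$. Hence $tw' - w' \in K_{\mathrm{Nik}}$ for every $t \in \widehat\Sigma$, and so $tB$ is either $B$ or its complement.

An element of $\Sigma$ fixes a point of $P$, so it cannot take $B$ to its complement. Thus $B$ is $\Sigma$-invariant and, as $\Sigma$ is transitive on $Q$, we get $B \cap Q = \emptyset$. Now $|B| \leq 2$, so no element of $\widehat\Sigma$ can take $B$ to its complement. As $\widehat\Sigma$ is transitive on $P$, the set $B$ is empty. So $\gamma x = x$ for all $x \in P$, which means that $g_\gamma = 1$.
\end{proof}

\subsection{Polarizing the quotient family}

We can now prove the main result. The case of part (1) in which $|\Sigma| = 2$ and $N = \NS(X)$ is \cite[Theorem 3.3]{DHNT}.

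\begin{theorem}\label{thm:main}
Let $\calX \to U$ be a family of K3 surfaces with a fibrewise faithful symplectic action of a finite group $\Sigma$, and let $\calY \to U$ be the resolved quotient family. Let $N$ be a polarizing lattice for $\calX$ containing $S_\Sigma$, for instance the generic N\'eron-Severi lattice, and let $N' = \theta^{-1}(N)$.
\begin{enumerate}[\textup{(}1\textup{)}]
\item If $\calX$ is $N$-polarized, then $\calY$ is $(N',G)$-polarized for some $G \subset \Aut(A_{N'})$.
\item Assume only that monodromy is trivial on $N^\Sigma$. Then $\calY$ is $(N',G)$-polarized for no group $G$ if and only if the action is special and some loop in $U$ permutes the four fixed points of $\Sigma$ by a double transposition.
\end{enumerate}
\end{theorem}
\begin{proof}
The family $\calY$ is $(N',G)$-polarized for no $G$ precisely when some loop $\gamma$ is nontrivial on $N'$ and trivial on $A_{N'}$. By Lemma \ref{lem:reduce}, this says that $g_\gamma$ is a nontrivial element of $\Pi^*$. Part (2) now follows from Theorem \ref{thm:lattice}. If $\calX$ is $N$-polarized, then every loop is trivial on $S_\Sigma$, and Proposition \ref{prop:special} excludes the double transpositions. This proves (1).
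\end{proof}

As for involutions \cite[Corollary 3.4]{DHNT}, the group $G$ can be computed from transcendental data on $\calX$. Let $\Gamma \subset \mathrm{O}(N^\perp)$ be the monodromy group of $N^\perp$, and set $T' = N'^\perp$. The map $\theta$ identifies $T'(|\Sigma|)$ with a $\Gamma$-stable sublattice of finite index in $N^\perp$.

\begin{corollary}\label{cor:G}
Suppose that $\calX$ is $N$-polarized, or that the action is not special and monodromy is trivial on $N^\Sigma$. Then $\calY$ is minimally $(N',G)$-polarized for
\[
G = \alpha_{T'}(\theta^{-1}\Gamma\theta) \subset \Aut(A_{T'}) = \Aut(A_{N'}).
\]
A loop fixes every exceptional curve if and only if it is trivial on $A_{T'}$. In particular, $G$ is isomorphic to the group of permutations of the exceptional curves induced by monodromy.
\end{corollary}
\begin{proof}
Both $\theta$ and the isomorphism $A_{T'} \cong A_{N'}$ commute with monodromy. Now apply Theorem \ref{thm:main} and Lemma \ref{lem:reduce}.
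\end{proof}

\begin{remark}
Every family with a $\Sigma$-action carries a $\Sigma$-invariant relatively ample class $h$. If $N$ is the primitive closure of $S_\Sigma \oplus \Z h$, then the assumption of Theorem \ref{thm:main}(2) holds automatically. So, for a non-special action on a family of generic Picard number $\rank S_\Sigma + 1$, the quotient is $(N',G)$-polarized by its full generic N\'eron-Severi lattice with no assumption on monodromy at all.
\end{remark}

The same arguments carry information from $\calY$ back to $\calX$. In the next statement no assumption is made about $\rho_N$.

\begin{corollary}\label{cor:converse}
Let $\gamma$ be a loop which is trivial on both $A_N$ and $A_{N'}$. Then there is a symplectic automorphism $\sigma$ of $X$, commuting with $\Sigma$, such that $\gamma$ acts as $\sigma$ on both $N$ and $N'$.

If $\calY$ is $N'$-polarized, then every loop which is trivial on $A_N$ acts on $N$ as an element of the centre of $\Sigma$. If in addition this centre is trivial, then $\calX$ is $(N,G)$-polarized for some $G$.
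\end{corollary}
\begin{proof}
Monodromy fixes an ample class in $N$, so Lemma \ref{lem:torelli} gives a symplectic automorphism $\sigma$ acting as $\gamma$ on $N$ and trivially on $N^\perp$. It commutes with $\Sigma$ on cohomology, and hence on $X$. The induced automorphism of $Y$ is trivial on $N'^\perp$, hence on $A_{N'}$. The symmetry $\sigma^{-1}\gamma$ is thus trivial on $N$ and on $A_{N'}$. By Lemma \ref{lem:reduce}, Theorem \ref{thm:lattice} and Proposition \ref{prop:special}, it is trivial on $N'$.

If $\calY$ is $N'$-polarized, it follows that $\sigma$ is trivial on $H^2(Y,\Z)$. It then induces the identity on $Y$, so it lies in $\Sigma$, where it is central.
\end{proof}

\section{Some non-polarizable examples}\label{sec:examples}

In this section we show that the hypotheses of Theorem \ref{thm:main} are needed. The examples are obtained by twisting, as in \cite[\S 2.4]{DHNT}. If $\varphi$ is an automorphism of finite order $n$ of a projective K3 surface $Z$, then the quotient of $Z \times \C^\times$ by $(\varphi, e^{2\pi i/n})$ is a family of K3 surfaces over $\C^\times$ whose monodromy group is generated by $\varphi$. We call it the \emph{twist} of $Z$ by $\varphi$.

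\subsection{The quaternion group}

The exception in Theorem \ref{thm:main}(2) does occur.

\begin{ex}
Let $X$ be the quartic $x_0^4 + x_1^4 + x_2^4 + x_3^4 = 0$, and let $\Sigma \cong Q_8$ be generated by
\[
(x_2,x_3) \mapsto (ix_2,-ix_3), \qquad (x_2,x_3) \mapsto (x_3,-x_2).
\]
This action is symplectic and fixes the four points with $x_2 = x_3 = 0$, so it is special. The symplectic automorphism $t = \mathrm{diag}(i,-i,1,1)$ commutes with $\Sigma$ and permutes these points by a double transposition.

The coset $t\Sigma$ consists of two elements of order $4$ and six of order $2$. By the Lefschetz formula, $H^*(X,\Q)^\Sigma$ has dimension $\frac18(24 + 8 + 6\cdot 4) = 7$, and the trace of $t$ on it is $\frac18(2\cdot 4 + 6\cdot 8) = 7$. So $t$ is trivial on $\NS(X)^\Sigma$. By Theorem \ref{thm:main}(2), the resolved quotient of the twist of $X$ by $t$ is not $(\NS(Y),G)$-polarized for any $G$.
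\end{ex}

\subsection{Two successive quotients}

Theorem \ref{thm:main} starts from an $N$-polarized family and ends with one that is only $(N',G)$-polarized. One might hope that the latter class is closed under symplectic quotients, or at least that it contains every image of an $N$-polarized family under a fibrewise dominant rational map. A single example disproves both statements.

\begin{theorem}\label{thm:counter}
There are families of K3 surfaces $\calZ_0$, $\calZ_1$, $\calZ_2$ over $\C^\times$, with generic N\'eron-Severi lattices $N_0$, $N_1$, $N_2$, such that $\calZ_{j+1}$ is the resolved quotient of $\calZ_j$ by a fibrewise Nikulin involution and
\begin{enumerate}[\textup{(}1\textup{)}]
\item $\calZ_0$ is $N_0$-polarized;
\item $\calZ_1$ is $(N_1,G)$-polarized for some $G$;
\item $\calZ_2$ is not $(N_2,G)$-polarized for any $G$.
\end{enumerate}
\end{theorem}
\begin{proof}
For very general $a,b \in \C$, consider the double cover of $\Proj^1 \times \Proj^1$ given by
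\[
w^2 = a(x^4+1)y^2 + b(y^4+1)x^2 + x^2y^2.
\]
The branch curve has bidegree $(4,4)$, and its only singularities are nodes at the four points with $x,y \in \{0,\infty\}$. The minimal resolution $Z_1$ is therefore a K3 surface, with $2$-form $dx \wedge dy/w$. It has commuting involutions
\begin{align*}
\varphi(x,y,w) &= (-x,y,w), & \iota_x(x,y,w) &= (-x,y,-w),\\
\psi(x,y,w) &= (x,-y,w), & \iota_y(x,y,w) &= (x,-y,-w).
\end{align*}
Here $\iota_x$ and $\iota_y$ are symplectic, $\varphi$ and $\psi$ are anti-symplectic, and $\varphi\psi = \iota_x\iota_y$. Let $Z_0$ and $Z_2$ be the resolved quotients of $Z_1$ by $\iota_y$ and $\iota_x$ respectively. We use the same names for the induced involutions, and let $\calZ_j$ be the twist of $Z_j$ by $\varphi$.

We first bound the common Picard number of the $Z_j$. Projection to $x$ is a genus one fibration on $Z_1$, with singular fibres over $0$, $\infty$, $\pm r^{\pm 1}$ and $\pm s^{\pm 1}$, where
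\[
r^2 + r^{-2} = \frac{2b-1}{a}, \qquad s^2 + s^{-2} = -\frac{2b+1}{a}.
\]
The numbers $r^2$ and $s^2$ are cross-ratios of these points, and they determine $(a,b)$. A K3 surface has only countably many genus one fibrations, so each isomorphism class occurs for only countably many $(a,b)$. The periods thus vary in two dimensions, and the very general Picard number is at most $18$.

Next we show that $\varphi$ is trivial on $\NS(Z_0)$. On $Z_1$, the involution $\varphi$ fixes pointwise the two rational curves $x = 0$, $w = \pm\sqrt{a}\,y$, and the two similar curves over $x = \infty$. The involution $\varphi\iota_y$ acts as $-1$ on local coordinates at each of the four nodes, so it fixes their exceptional curves pointwise. These eight curves are each preserved by $\iota_y$, so they give eight distinct curves fixed by $\varphi$ on $Z_0$. Every curve fixed by $\varphi$ or $\varphi\iota_y$ on $Z_1$ lies over $x \in \{0,\infty\}$ and is rational, so every curve fixed by $\varphi$ on $Z_0$ is rational. The fixed locus of an anti-symplectic involution is a disjoint union of smooth curves, so here it has Euler number at least $16$. By the Lefschetz formula,
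\[
2\rank H^2(Z_0,\Z)^\varphi - 20 \geq 16.
\]
The invariant lattice of an anti-symplectic involution is a primitive sublattice of the N\'eron-Severi lattice. Having rank at least $18$, it is all of $\NS(Z_0)$. This proves (1).

Exchanging the roles of $x$ and $y$ shows that $\psi$ is trivial on $\NS(Z_2)$. So $\varphi$ acts on $\NS(Z_2)$ as $\varphi\psi$, which is the Nikulin involution of $Z_2$ induced by $\iota_y$. This action is nontrivial on $\NS(Z_2)$ and trivial on its discriminant group, which proves (3).

By construction $\calZ_2$ is the resolved quotient of $\calZ_1$ by $\iota_x$. It remains to exhibit $\calZ_1$ as a quotient of $\calZ_0$; then (2) follows from (1) and Theorem \ref{thm:main}. Choose $y_0$ with $b(y_0^4+1) + y_0^2 = 2ay_0^2$. Then
\[
y = y_0, \qquad w = \sqrt{a}\,y_0(x^2+1)
\]
is a $\varphi$-invariant section of the fibration above, which we take as the zero section. Since $\iota_y$ preserves each fibre and has finitely many fixed points, it is translation by a $2$-torsion section. Thus $Z_1 \dashrightarrow Z_0$ is a $2$-isogeny over $\C(x)$. The dual isogeny $Z_0 \dashrightarrow Z_1$ presents $Z_1$ as the resolved quotient of $Z_0$ by a $2$-torsion translation $\beta$, which is a Nikulin involution.

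The composite $Z_1 \dashrightarrow Z_0 \dashrightarrow Z_1$ is multiplication by $2$. It commutes with $\varphi$, because $\varphi$ preserves the fibration and its zero section. So the dual isogeny is $\varphi$-equivariant, and $\varphi$ commutes with $\beta$. Hence $\beta$ acts on $\calZ_0$, with resolved quotient $\calZ_1$.
\end{proof}

By Theorem \ref{thm:main}, the resulting map $\calZ_0 \dashrightarrow \calZ_2$ of degree four is not Galois.

\section{Application to Galois actions}\label{sec:galois}

Theorem \ref{thm:lattice} concerns a single surface, so it also applies when the symmetries come from a Galois group. Let $k$ be a subfield of $\C$, with algebraic closure $\bar k \subset \C$.

\begin{theorem}\label{thm:galois}
Let $X$ be a K3 surface over $k$, let $\Sigma$ be a finite group of symplectic automorphisms defined over $k$, and let $Y$ be the resolved quotient. Assume that $e^{2\pi i/n} \in k$ whenever $\Sigma$ has an element of order $n$. If $\Gal(\bar k/k)$ acts trivially on $\NS(X_{\bar k})$, then its image in $\mathrm{O}(\NS(Y_{\bar k}))$ acts faithfully on the discriminant group. If the action of $\Sigma$ is not special, it suffices that $\Gal(\bar k/k)$ act trivially on $\NS(X_{\bar k})^\Sigma$.
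\end{theorem}
\begin{proof}
Labels have the following algebraic description, which is the one used in \cite{IR}. Choose a valuation of $\bar k(X)$ above the valuation of an exceptional curve $E$. Its inertia group is cyclic, of order $n$ say, and near a general point the cover has the form $u \mapsto u^n$. A meridian lifts to a path from $u$ to $e^{2\pi i/n}u$. So $\kappa(E)$ is the class of the inertia element which multiplies a uniformizer by $e^{2\pi i/n}$, to first order. An element $\gamma \in \Gal(\bar k/k)$ commutes with $\Sigma$ and fixes this root of unity, so it defines an element $g_\gamma \in \Pi$.

Take $N = \NS(X_{\bar k})$ and $N' = \NS(Y_{\bar k})$. The proof of Lemma \ref{lem:reduce} uses only the actions of $\gamma$ on these two lattices and their compatibility with $\theta$, so the lemma holds for $\gamma$. Together with Theorem \ref{thm:lattice}, it settles the non-special case.

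For a special action, identify $H^2(-,\Z) \otimes \Z_2$ with $H^2_{\text{\'et}}(-,\Z_2(1))$. The Galois group acts on the latter by isometries, compatibly with pull-backs and classes of curves. The parity of $w \cdot F_x$ still makes sense for a $2$-adic class $w$, and the kernel of $\theta_z \otimes \Z_2$ is $K_{\mathrm{Nik}} \otimes \Z_2$. So the proof of Proposition \ref{prop:special} applies with these coefficients and gives $g_\gamma = 1$.
\end{proof}

The assumption on roots of unity cannot be dropped. Without it, the Galois group can imitate the dihedral automorphism mentioned in the introduction.

\begin{ex}
On the rational elliptic surface
\[
y^2 + (1-t)xy - ty = x^3 - tx^2,
\]
the section $(0,0)$ has order $5$. There are fibres of type $I_5$ over $t = 0,\infty$ and of type $I_1$ over the roots $t_\pm \in \Q(\sqrt5)$ of $t^2 - 11t - 1$. On the quotient by this section the two fibre types are exchanged, and by the Weil pairing the kernel of the dual isogeny is a group of sections isomorphic to $\mu_5$. On both surfaces the height formula shows that a nonzero $5$-torsion section misses the identity component of each $I_5$ fibre. So each component of such a fibre meets exactly one of the five sections.

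Let $a,b \in \C$ be algebraically independent, let $k = \Q(a,b)$, and put $q(t) = a^2t^2 + bt + 1$. Pulling the two surfaces back to the conic $s^2 = q(t)$ gives K3 surfaces $X$ and $Y$ over $k$, and $Y$ is the resolved quotient of $X$ by $C_5$. The two branch points provide two moduli, so both surfaces have geometric Picard number $18$. Their N\'eron-Severi groups are thus spanned over $\Q$ by the zero section and the components of the four $I_5$ fibres. On $X$ these fibres lie over $k$-points and the five sections are defined over $k$. Hence $\Gal(\bar k/k)$ acts trivially on $\NS(X_{\bar k})$.

The elements $q(t_+)$ and $q(t_-)$ are independent modulo squares in $k(\mu_5)$. So there is a $\gamma \in \Gal(\bar k/k)$ which inverts $\mu_5$, and hence fixes $t_\pm$, and which changes the sign of both $\sqrt{q(t_\pm)}$. On $Y$ it exchanges the two fibres over $t_+$, exchanges the two over $t_-$, and inverts the five sections. The Nikulin involution obtained by composing $s \mapsto -s$ with fibrewise inversion does the same. The two therefore act in the same way on $\NS(Y_{\bar k})$. So $\gamma$ is nontrivial on this lattice and trivial on its discriminant group.
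\end{ex}

\end{document}
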